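\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{New linear inequalities for the flag vectors \\ of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{{\sc Theorem}}[section]
\newtheorem{Lemma}[Theorem]{{\sc Lemma}}
\newtheorem{Corollary}[Theorem]{{\sc Corollary}}
\newcommand{\Proof}{{\sc Proof.}\quad}
\newcommand{\Remark}{{\sc Remark.}\quad}
\newcommand{\qed}{\hspace*{\fill}q.e.d.}
\newcommand{\R}{{\bf R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Pyr}{\mathop{\rm Pyr}\nolimits}
\newcommand{\bc}{{\bf c}}
\newcommand{\bd}{{\bf d}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\maketitle

\begin{abstract}
The best known system of linear inequalities for the flag vectors of convex
polytopes is built from the toric $g$-vector and the ${\bf cd}$-index by
Kalai's convolution and Ehrenborg's lifting. We show that this system is
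incomplete in dimension six.

A missing inequality says that a $d$-polytope with $f_0$ vertices and
$f_{d-1}$ facets has at least $(d-1)(f_0+f_{d-1})-(d+1)(d-2)$ vertex-facet
incidences. It is the first of a series, which we obtain by restricting
Lefschetz strings in equivariant intersection cohomology to the facets.

For every $d\geq 6$, the series and its polar give $2\lfloor d/2\rfloor-5$
sharp inequalities, none of which follows from the others and Kalai's
convolutions.
\end{abstract}

\section*{Introduction}

Let $P$ be a convex polytope of dimension $d$. For
$S\subset\{0,\ldots,d-1\}$, let $f_S$ be the number of chains of faces of $P$
whose set of dimensions is $S$. The family $f(P):=(f_S)_S$ is the
{\em flag vector\/} of $P$. The linear equations satisfied by flag vectors
were determined by Bayer and Billera \cite{bayer_billera}. The linear
inequalities have not been determined in any dimension $d\geq 4$
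(see Bayer's survey \cite{bayer_survey}). Ehrenborg \cite{ehrenborg}
tabulated the best known ones for $5\leq d\leq 8$. We are concerned with
the question whether the known system is complete, and we answer it in the
negative.

In Section~1, we recall the toric $g$-numbers $g_j$ and the convolution of
linear forms, and we introduce the forms
\[
\lambda_k(P):=\sum_{G}\;\sum_{j\leq k}g_j(G)-\sum_{j\leq k}(d+1-2j)\,g_j(P),
\]
where $G$ runs through the facets of $P$.

In Section~2, we prove that $\lambda_k(P)\geq 0$ for all $P$ and all $k$. The
proof is short. On a maximal cone of a fan, the Lefschetz operator is
multiplication by a linear function. Hence a whole Lefschetz string, once
restricted to that cone, stays in the submodule generated by its first
member. The case $k=1$ reads
\begin{equation} \label{eq_incidence}
f_{0,d-1}\;\geq\;(d-1)(f_0+f_{d-1})-(d+1)(d-2).
\end{equation}

Section~3 compares the $\lambda_k$ and their polars $\lambda_k^*$ with
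Kalai's convolutions. For $d\geq 6$, we show that none of the forms
\[
\lambda_1=\lambda_1^*,\qquad
\lambda_k,\ \lambda_k^*\quad(2\leq k\leq d/2-2)
\]
is a nonnegative combination of convolutions of $g$-numbers, polar
$g$-numbers and the other forms of the series.

Section~4 contains our main result. We exhibit an integral vector in dimension
six which violates (\ref{eq_incidence}), although it satisfies the
Bayer-Billera equations, the toric and ${\bf cd}$-index inequalities, and all
convolutions and lifts of valid inequalities of lower dimension. The last
assertion covers inequalities of lower dimension which are still unknown.

We do not determine the cone of flag vectors in any dimension. We obtain
nothing new for $d\leq 5$, and we carry out the comparison with the lifts only
for $d=6$.

For simplicial polytopes, (\ref{eq_incidence}) is Barnette's lower bound for
the number of facets \cite{barnette}, and $\lambda_k\geq 0$ is the facet case
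of the generalized lower bound inequalities of McMullen and Walkup
\cite{mcmullen_walkup}, proved by Stanley \cite{stanley_g}. For $d=4$,
(\ref{eq_incidence}) is Kalai's inequality $g_2\geq 0$
\cite{kalai_rigidity}. The toric $g$-numbers are nonnegative by Stanley
\cite{stanley_toric} for rational polytopes and by Karu \cite{karu} in
general. Kalai \cite{kalai_basis} conjectured that their convolutions and
those of their polars yield all linear inequalities. This was disproved by
Meisinger \cite{meisinger}. Further inequalities were found by Billera and
Ehrenborg \cite{billera_ehrenborg} (see also Stenson \cite{stenson}), by
Ehrenborg \cite{ehrenborg} and by Braden \cite{braden}.

The earlier result closest to (\ref{eq_incidence}) is one of Ehrenborg's
lifts. Normalized so as to be sharp for the simplex, it reads
\[
f_{0,d-1}\;\geq\;(d-1)f_0+2f_{d-1}-(d+1).
\]
The bound (\ref{eq_incidence}) exceeds this one by $(d-3)(f_{d-1}-d-1)$.

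\section{Linear forms in the flag numbers}

Let $\cF_d$ be the real linear span of the flag vectors of $d$-polytopes, and
let $\cC_d\subset\cF_d$ be the closed convex cone which they generate. A linear
form on $\cF_d$ is {\em valid\/} if it is nonnegative on $\cC_d$. Constant terms
are regarded as multiples of $f_{\emptyset}$. Polarity $P\mapsto P^*$ induces
a linear involution of $\cF_d$, and we put $L^*(P):=L(P^*)$. Taking pyramids
induces a linear map $\Pyr:\cF_d\to\cF_{d+1}$, which commutes with polarity.

By \cite{bayer_billera}, $\cF_d$ is defined by the equations
\[
\sum_{i<j<l}(-1)^{j-i-1}f_{S\cup\{j\}}=\bigl(1-(-1)^{l-i-1}\bigr)f_S,
\]
where $i<l$ are consecutive elements of $S\cup\{-1,d\}$. Thus for {\em even\/}
$d$, the space $\cF_d$ contains the vector $\eps=\eps^*$ given by
\[
f_{\emptyset}(\eps)=1,\qquad f_S(\eps)=0\quad\mbox{for}\quad S\neq\emptyset.
\]

Let $L$ and $M$ be linear forms on $\cF_a$ and $\cF_b$, where $a,b\geq 0$.
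Their {\em convolution\/} \cite{kalai_basis} is the form on $\cF_{a+b+1}$
given by
\[
(L*M)(P):=\sum_{\dim F=a}L(F)\,M(P/F).
\]
The operation is associative and preserves validity. Since $L*M$ is a
combination of the $f_S$ with $a\in S$, we have
\begin{equation} \label{eq_conv_eps}
(L*M)(\eps)=0.
\end{equation}

The toric polynomials $h(P,t)=\sum h_jt^j$ and $g(P,t)=\sum g_jt^j$ of
\cite{stanley_toric} are defined recursively by $g(\emptyset,t)=1$ and
\begin{equation} \label{eq_toric}
h(P,t)=\sum_{\emptyset\leq F<P}g(F,t)\,(t-1)^{d-1-\dim F},
\end{equation}
with $g_j:=h_j-h_{j-1}$ for $0\leq j\leq d/2$ and $g_j:=0$ for $j>d/2$. Each
$g_j$ is a linear form on $\cF_d$. It is well known that $h_j=h_{d-j}$ and
$g(\Pyr P,t)=g(P,t)$, and that
\[
g_1=f_0-(d+1),\qquad g_2=f_1+f_{02}-3f_2-df_0+\binom{d+1}{2}
\]
for $d\geq 1$ and $d\geq 4$, respectively. In (\ref{eq_toric}), the nonempty
faces contribute convolutions. Hence (\ref{eq_conv_eps}) gives
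$h(\eps,t)=(1-t)^d$, that is,
\begin{equation} \label{eq_g_eps}
g_j(\eps)=g_j^*(\eps)=(-1)^j\binom{d+1}{j}\qquad\mbox{for}\quad 0\leq j\leq d/2.
\end{equation}

For $k\geq 0$, we define the linear form
\begin{equation} \label{eq_lambda}
\lambda_k(P):=\sum_{G}\;\sum_{j\leq k}g_j(G)-\sum_{j\leq k}(d+1-2j)\,g_j(P).
\end{equation}
Here and below, $G$ runs through the facets of $P$.

\begin{Lemma} \label{lem_lambda}
We have $\lambda_k(\Pyr P)=\lambda_k(P)$ and
\[
\lambda_k(P)=\sum_{j>k}(d+1-2j)\,g_j(P)-\sum_G\;\sum_{j>k}g_j(G).
\]
\end{Lemma}

\Proof
The facets of $\Pyr P$ are $P$ and the pyramids over the facets of $P$. On
passing from $P$ to $\Pyr P$, both terms of (\ref{eq_lambda}) therefore
increase by $\sum_{j\leq k}g_j(P)$.

For the second assertion, put $t=1$ in (\ref{eq_toric}). By the symmetry of
$h$, we get
\[
\sum_j(d+1-2j)\,g_j(P)=h(P,1)=\sum_G\;\sum_jg_j(G).
\]
\qed
\bigskip

Let $\Delta^a$ be the $a$-simplex. The free sum $\Delta^a\oplus\Delta^b$ is
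the simplicial polytope polar to $\Delta^a\times\Delta^b$. The following
formulas are standard.

\begin{Lemma} \label{lem_examples}
For $1\leq a\leq b$ we have
\[
g(\Delta^a\oplus\Delta^b,t)=1+t+\cdots+t^a,\qquad
g(\Delta^a\times\Delta^b,t)=\sum_j\binom{a}{j}\binom{b}{j}t^j.
\]
\end{Lemma}

\Proof
The $h$-polynomial of the free sum is $(1+\cdots+t^a)(1+\cdots+t^b)$, which
gives the first formula.

For $Q=\Delta^a\times\Delta^b$ with $a,b\geq 0$, put $e:=a+b$ and let $E_Q(t)$
be the last sum in the statement. The Ehrhart series of $Q$ is
$E_Q(t)/(1-t)^{e+1}$. Count the interior lattice points of the dilates of $Q$
once by reciprocity and once by inclusion and exclusion over the faces. With
$E_{\emptyset}:=1$, we get
\[
t^{e+1}E_Q(1/t)=\sum_{\emptyset\leq F\leq Q}E_F(t)\,(t-1)^{e-\dim F}.
\]
By (\ref{eq_toric}) and the symmetry of $h$, the $g$-polynomials satisfy the
same equation. Together with the bound $\deg E_Q\leq e/2$, it determines $E_Q$
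by induction on $e$.
\qed

\section{Lefschetz strings and facets}

Let $P\subset\R^d$ contain the origin in its interior, and let $\Sigma$ be the
complete fan of the cones over its proper faces. We write $\sigma_G$ for the
maximal cone over a facet $G$. Let $A$ be the ring of polynomial functions on
$\R^d$, with linear functions in degree one. Let $\omega$ be the function
which is linear on each $\sigma_G$ and equal to $1$ on the boundary of $P$. It
is strictly convex with respect to $\Sigma$.

We use the equivariant intersection cohomology sheaf $\cL$ of $\Sigma$, due to
Barthel, Brasselet, Fieseler and Kaup \cite{bbfk} and to Bressler and Lunts
\cite{bressler_lunts}. By these papers and Karu \cite{karu}, it has the
following properties, whether or not $P$ is rational.

\begin{itemize}
\item[(i)] $\cL(\sigma_G)$ is a graded free $A$-module with $g_j(G)$ basis
elements in degree $j$.
\item[(ii)] The module $\cL(\Sigma)$ of global sections is a graded free
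$A$-submodule of $\bigoplus_G\cL(\sigma_G)$. It is stable under $\omega$, which
acts on $\cL(\sigma_G)$ as multiplication by the linear function
$\omega|_{\sigma_G}\in A$.
\item[(iii)] The graded vector space $IH:=\cL(\Sigma)/A_{>0}\,\cL(\Sigma)$
satisfies $\dim IH^j=h_j(P)$, and $\omega^{d-2j}:IH^j\to IH^{d-j}$ is bijective
for $j\leq d/2$.
\end{itemize}

\begin{Theorem} \label{thm_inequality}
For every $d$-polytope $P$ with $d\geq 1$ and every $k\geq 0$, we have
\[
\sum_G\bigl(g_0(G)+\cdots+g_k(G)\bigr)\;\geq\;\sum_{j=0}^k(d+1-2j)\,g_j(P).
\]
In other words, $\lambda_k$ and $\lambda_k^*$ are valid.
\end{Theorem}

\Proof
Choose a homogeneous basis of each $\cL(\sigma_G)$. Let
$N\subset\bigoplus_G\cL(\sigma_G)$ be the $A$-submodule spanned by all the basis
elements of degree at most $k$. By (i), it is free, and its rank is the left
hand side of the inequality. It contains every element of degree at most $k$.
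It is stable under $\omega$, since it is a direct sum over $G$ and $\omega$ acts
on each summand by an element of $A$.

For $j\leq\min(k,d/2)$, the kernel of $\omega^{d-2j+1}$ on $IH^j$ has dimension
$g_j(P)$ by (iii). Lift a basis of this kernel to homogeneous elements
$p_{j,\nu}\in\cL(\Sigma)$ of degree $j$. They lie in $N$, and hence so do all
the elements
\[
\omega^ip_{j,\nu}\qquad
(0\leq j\leq\min(k,d/2),\quad 1\leq\nu\leq g_j(P),\quad 0\leq i\leq d-2j).
\]
Their number is the right hand side of the inequality.

By the Lefschetz decomposition, their classes in $IH$ are linearly
independent over $\R$. By (ii) and the graded Nakayama lemma, they form part
of an $A$-basis of $\cL(\Sigma)$. Thus they are linearly independent over $A$,
and their number cannot exceed the rank of $N$.
\qed

\begin{Corollary} \label{cor_incidence}
Every $d$-polytope with $d\geq 2$ satisfies
\[
\lambda_1=\lambda_1^*=f_{0,d-1}-(d-1)(f_0+f_{d-1})+(d+1)(d-2)\;\geq\;0.
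\]
\end{Corollary}

\Proof
Substitute $g_0(G)+g_1(G)=f_0(G)-d+1$ and $g_1(P)=f_0-d-1$ in
(\ref{eq_lambda}). The resulting expression is invariant under polarity.
\qed
\bigskip

\Remark
By Lemma~\ref{lem_lambda}, equality holds in Theorem~\ref{thm_inequality} for
the simplicial polytopes with $g_j=0$ for all $j>k$. In
Corollary~\ref{cor_incidence}, it holds for the stacked polytopes and their
polars, and for iterated pyramids over arbitrary $3$-polytopes. For $d\geq 4$,
it also holds for the second hypersimplex, which has $2(d+1)$ facets and
$\binom{d+1}{2}$ vertices, each lying on $d+1$ facets.

\section{Independence from Kalai's convolutions}

In this section, each of the symbols $g_j$, $g_j^*$, $\lambda_j$,
$\lambda_j^*$ with $j\geq 0$ stands for a series of forms, one in each
dimension. We identify $\lambda_1^*$ with $\lambda_1$.

\begin{Theorem} \label{thm_kalai}
Let $k\geq 1$ and $d\geq 2k+4$. There exists $y\in\cF_d$ such that
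$\lambda_k(y)<0$, while
\[
(M_1*\cdots*M_s)(y)\geq 0
\]
whenever $s\geq 1$ and each $M_i$ belongs to one of the series $g_j$, $g_j^*$,
$\lambda_j$, $\lambda_j^*$ other than $\lambda_k$. The same holds with
$\lambda_k^*$ in place of $\lambda_k$.
\end{Theorem}

\Proof
The last assertion follows from the first by polarity.

We first reduce to $d=2k+4$. The face lattice of $\Pyr Q$ is the product of
that of $Q$ with a chain of two elements. In a chain from its bottom to its
top, the second coordinate changes at exactly one step. The interval at this
step is a pyramid over an interval of $Q$, and the other intervals are
intervals of $Q$. Hence
\[
(M_1*\cdots*M_s)\circ\Pyr=\sum_{i=1}^sM_1*\cdots*(M_i\circ\Pyr)*\cdots*M_s.
\]
If $M_i$ is a form on $\cF_0$, the $i$-th factor is to be read as the scalar
$M_i(\mbox{point})$, which is $0$ or $1$. Otherwise $M_i\circ\Pyr$ belongs to the
same series as $M_i$, by Lemma~\ref{lem_lambda}. Therefore, if $y$ has the
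required properties, so does $\Pyr y$.

Now let $d=2k+4$. Lemma~\ref{lem_lambda} gives
\begin{equation} \label{eq_top}
\lambda_k=3g_{k+1}+g_{k+2}-\sum_Gg_{k+1}(G),\qquad \lambda_{k+1}=g_{k+2},
\end{equation}
and $\lambda_j=0$ for $j>k+1$. Put
\[
P:=\Delta^{k+1}\oplus\Delta^{k+3},\qquad R:=\Delta^k\oplus\Delta^{k+4},\qquad
\eps':=(-1)^k(k+2)\binom{d+1}{k+1}^{-1}\eps,
\]
and let $C:=\binom{k+3}{2}$, $D:=\binom{k+2}{2}$. We claim the following values.
\[
\begin{array}{c|ccccc}
 & g_{k+1} & g_{k+1}^* & g_{k+2},\ g_{k+2}^* & \lambda_k & \lambda_k^* \\ \hline
f(P)        & 1      & C      & 0   & 3       & D \\
f(P^*)      & C      & 1      & 0   & D       & 3 \\
\eps'       & -(k+2) & -(k+2) & k+4 & -2(k+1) & -2(k+1) \\
f(R)+f(R^*) & 0      & 0      & 0   & 0       & 0
\end{array}
\]
The first three columns come from Lemma~\ref{lem_examples} and
(\ref{eq_g_eps}). For the last two we use (\ref{eq_top}). The sum over the
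facets vanishes for $P$, $R$ and $R^*$, and also for $\eps'$ by
(\ref{eq_conv_eps}). The facets of $P^*$ are $k+2$ copies of
$\Delta^k\times\Delta^{k+3}$, for which $g_{k+1}=0$, and $k+4$ copies of
$\Delta^{k+1}\times\Delta^{k+2}$, for which $g_{k+1}=k+2$. Thus
$\lambda_k(P^*)=3C-(k+4)(k+2)=D$, and the claim follows.

We take
\[
y:=a\,f(P)+f(P^*)+\eta\,\eps'+n\,\bigl(f(R)+f(R^*)\bigr)
\]
with positive $a$, $\eta$, $n$ to be chosen. By (\ref{eq_conv_eps}), every
convolution of two or more valid forms is nonnegative at $y$. It remains to
treat $s=1$.

The forms $g_{k+2}=\lambda_{k+1}$ and $g^*_{k+2}=\lambda^*_{k+1}$ are positive at
$y$. The forms $g_j$ with $j\leq k$ and $\lambda_j$ with $j<k$ are valid, and
they are positive at $R$ by Lemmas~\ref{lem_lambda} and~\ref{lem_examples}.
Hence they and their polars are positive at $y$ for large $n$.

If $k=1$, let $a=1$ and $\eta=7/3$. Then $g_2(y)=g_2^*(y)=0$ and
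$\lambda_1(y)=-10/3$.

If $k\geq 2$, let $a=2$ and
\[
\eta:=\frac{2D+3}{2(k+1)}=\frac{k+2}{2}+\frac{3}{2(k+1)}\leq\frac{k+3}{2}.
\]
Then $(k+2)\eta\leq C$, so that $g_{k+1}(y)$ and $g_{k+1}^*(y)$ are positive.
Finally, $\lambda_k^*(y)=0$ and $\lambda_k(y)=3-D<0$.
\qed
\bigskip

\Remark
The range $d\geq 2k+4$ is best possible. By Lemma~\ref{lem_lambda}, we have
$\lambda_k=0$ for $d\leq 2k+1$ and $\lambda_k=g_{k+1}$ for $d=2k+2$. For $d=2k+3$
and $r:=k+1$, we have $\lambda_k=2g_r-\sum_Gg_r(G)$. In this dimension, an
identity of Kalai \cite{kalai_basis} (see also \cite{braden}) states that
\[
(r+2)\,g_r(P)=\sum_{i=0}^r(i+1)\sum_{\dim F=2i}g_i(F)\,g_{r-i}(P/F).
\]
Since $2(r+1)\geq r+2$, it expresses $\lambda_k$ as a nonnegative combination of
convolutions of $g$-numbers.

\section{Incompleteness in dimension six}

The ${\bf cd}$-index $\Psi$ identifies $\cF_d$ with the space of homogeneous
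polynomials of degree $d$ in noncommuting variables $\bc$, $\bd$ of degrees $1$,
$2$ (Bayer and Klapper \cite{bayer_klapper}). Polarity reverses the monomials,
and $\eps$ corresponds to $(\bc^2-2\bd)^{d/2}$. We declare the monomials to be
orthonormal, so that a polynomial $H$ also defines a linear form
$\langle H,\cdot\rangle$. Write $\Psi_d:=\Psi(\Delta^d)$.

Every $d$-polytope satisfies $\Psi(P)\geq 0$ coefficientwise (Stanley
\cite{stanley_cd}), and in fact $\Psi(P)\geq\Psi_d$ \cite{billera_ehrenborg}.

Call a pair $(u,v)\neq(1,1)$ of monomials {\em admissible\/} if $u$ does not end
in $\bc$ and $v$ does not begin with $\bc$. Ehrenborg's lifting theorem
\cite{ehrenborg} says that if $H$ is valid and $(u,v)$ is admissible, then $uHv$
is valid. In the theorem below we impose these lifts in the stronger form in
which the lower bound is the value at the simplex.

\begin{Theorem} \label{thm_main}
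There exists an integral vector $z\in\cF_6$ with $f_{\emptyset}(z)=1$ and
$\lambda_1(z)=-10$ which has the following properties.
\begin{itemize}
\item[{\rm (a)}] $g_j(z)\geq 0$ and $g_j^*(z)\geq 0$ for all $j$.
\item[{\rm (b)}] $L(z)\geq 0$ for every valid $L$ with $L(\eps)\leq 0$, in
particular for every convolution of two or more valid forms.
\item[{\rm (c)}] $z\geq\Psi_6$ coefficientwise.
\item[{\rm (d)}] $\langle uHv,z\rangle\geq\langle uHv,\Psi_6\rangle$ for every
admissible pair $(u,v)$ and every valid $H$ of degree $6-\deg u-\deg v$.
\end{itemize}
Consequently, these inequalities do not imply all the linear inequalities for
the flag vectors of $6$-polytopes.
\end{Theorem}

\Proof
By Billera and Lee \cite{billera_lee}, there is a simplicial $6$-polytope $P$
with $g$-vector $(1,2,3,0)$. Its $f$-vector is $(9,36,80,105,78,26)$. We put
\[
z:=f(P)+f(P^*)-\eps.
\]
Then $z^*=z$ and $f_{\emptyset}(z)=1$. Moreover, $f_0(z)=f_5(z)=35$ and
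$f_{05}(z)=2\cdot 6\cdot 26=312$, so that
\[
\lambda_1(z)=312-5\cdot 70+28=-10.
\]

The simple polytope $P^*$ has $f_0=26$, $f_1=78$, $f_2=105$ and $f_{02}=390$.
Hence $g_1(P^*)=19$ and $g_2(P^*)=18$. By (\ref{eq_g_eps}), we get
\[
g_1(z)=2+19+7=28,\qquad g_2(z)=3+18-21=0,\qquad g_3(z)\geq 35.
\]
This proves (a). Assertion (b) follows from the definition of $z$ and
(\ref{eq_conv_eps}).

The flag vector of a simplicial polytope is an affine function of its
$g$-vector. Thus there are fixed $\sigma_1,\sigma_2\in\cF_6$ such that
$\Psi=\Psi_6+g_1\sigma_1+g_2\sigma_2$ for all simplicial $6$-polytopes with
$g_3=0$. Both belong to $\cC_6$, since by \cite{billera_lee} we may take
$(g_1,g_2)=(n,0)$ or $(n,\binom{n+1}{2})$ and let $n$ tend to infinity. We have
\[
z-\Psi_6=Y+(\sigma_1+\sigma_1^*)+3(\sigma_2+\sigma_2^*)
\qquad\mbox{with}\quad Y:=\Psi_6-\eps+\sigma_1+\sigma_1^*.
\]
By the theorems of Stanley and Ehrenborg, all monomials and all the lifts
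$uHv$ in (d) are nonnegative on $\cC_6$. They are nonnegative at $Y$ by
Lemma~\ref{lem_Y} below. This proves (c) and (d).

The final assertion follows, since $\lambda_1$ is valid by
Corollary~\ref{cor_incidence}.
\qed

\begin{Lemma} \label{lem_Y}
The coefficients of $Y$ are nonnegative, and $\langle uHv,Y\rangle\geq 0$ for
every admissible pair $(u,v)$ and every valid $H$.
\end{Lemma}

\Proof
By Ehrenborg and Readdy \cite{ehrenborg_readdy}, we have
$\Psi(\Pyr Q)=\Psi(Q)\bc+\partial\Psi(Q)$, where $\partial$ is the derivation
with $\partial\bc=\bd$ and $\partial\bd=\bc\bd$. This gives
\begin{align*}
\Psi_4={}&\bc^4+3\bd\bc^2+5\bc\bd\bc+3\bc^2\bd+4\bd^2,\\
\Psi_5={}&\bc^5+4\bd\bc^3+9\bc\bd\bc^2+9\bc^2\bd\bc+4\bc^3\bd
          +12\bd^2\bc+10\bd\bc\bd+12\bc\bd^2,\\
\Psi_6={}&\bc^6+5\bd\bc^4+14\bc\bd\bc^3+19\bc^2\bd\bc^2+14\bc^3\bd\bc+5\bc^4\bd
          +25\bd^2\bc^2\\
         &+35\bd\bc\bd\bc+18\bd\bc^2\bd+42\bc\bd^2\bc+35\bc\bd\bc\bd
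          +25\bc^2\bd^2+34\bd^3.
\end{align*}
Subtracting $\eps=(\bc^2-2\bd)^3$, we obtain
\begin{align*}
\Psi_6-\eps={}&7\bd\bc^4+14\bc\bd\bc^3+21\bc^2\bd\bc^2+14\bc^3\bd\bc+7\bc^4\bd
          +21\bd^2\bc^2\\
         &+35\bd\bc\bd\bc+14\bd\bc^2\bd+42\bc\bd^2\bc+35\bc\bd\bc\bd
          +21\bc^2\bd^2+42\bd^3.
\end{align*}
Since $\sigma_1$ and $\sigma_1^*$ lie in $\cC_6$, the first assertion follows.

For $X\in\cF_6$, define $X_{u,v}$ by
$\langle H,X_{u,v}\rangle=\langle uHv,X\rangle$ for all $H$. It has degree
$m:=6-\deg u-\deg v$. We have to show that $Y_{u,v}\in\cC_m$. By the lifting
theorem, $X\in\cC_6$ implies $X_{u,v}\in\cC_m$. So we may assume
$\eps_{u,v}\neq 0$. Then $u$ and $v$ are words in $\bc^2$ and $\bd$, and $m$ is
$0$, $2$ or $4$. The case $m=0$ is covered by the first assertion.

Let $m=2$. An $n$-gon has $\Psi=\bc^2+(n-2)\bd$, so $p\bc^2+q\bd$ lies in
$\cC_2$ whenever $0\leq p\leq q$. For $(\Psi_6-\eps)_{u,v}$, we read off
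\[
(p,q)=\left\{\begin{array}{ll}
(14,42) & \mbox{if $(u,v)=(\bd,\bd)$,}\\
(21,21) & \mbox{if $(u,v)=(\bc^2\bd,1)$ or $(1,\bd\bc^2)$,}\\
(21,42) & \mbox{if $(u,v)=(\bd^2,1)$ or $(1,\bd^2)$.}
\end{array}\right.
\]
Hence $Y_{u,v}\in\cC_2$.

Let $m=4$. Since $Y^*=Y$, we may assume $(u,v)=(\bd,1)$. The bipyramid over
$\Delta^5$ has $g$-vector $(1,1,0,0)$, and its ${\bf cd}$-index is
$2\Psi_6-\Psi_5\bc$ by \cite{ehrenborg_readdy}. Thus $\sigma_1=\Psi_6-\Psi_5\bc$
and $\sigma_1^*=\Psi_6-\bc\Psi_5$. In the basis
$(\bc^4,\bd\bc^2,\bc\bd\bc,\bc^2\bd,\bd^2)$, we therefore have
\begin{align*}
Y_{\bd,1}&=(7,21,35,14,42)+(1,13,25,18,34)+(5,25,35,18,34)\\
         &=(13,59,95,50,110).
\end{align*}
In the same basis, a $4$-polytope has
\[
\Psi=(1,\;f_0-2,\;f_1-f_0,\;f_3-2,\;f_{03}-2f_0-2f_3+4).
\]
For a simplicial one, this equals $\Psi_4+g_1\tau_1+g_2\tau_2$ with
$\tau_1=(0,1,3,3,4)$ and $\tau_2=(0,0,1,1,2)$. As before, $\tau_1$ and $\tau_2$
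belong to $\cC_4$, and so do $\tau_1^*=(0,3,3,1,4)$ and $\tau_2^*=(0,1,1,0,2)$.
We conclude by the identity
\[
Y_{\bd,1}=13\,\Psi_4+\tau_1^*+10\,\tau_2+17\,\tau_2^*.
\]
\qed
\bigskip

\Remark
The vector $z$ also satisfies the inequalities of Braden \cite{braden}. For
fixed $s$, put
\[
t_q:=\sum_i\;\sum_{\dim F=q+2i-1}g_i(F^*)\,g_{s-i}(P/F),
\]
where the faces $\emptyset$ and $P$ are allowed. Then $\sum_q(-1)^qt_q=0$ on
$\cF_d$, and Braden's inequalities say that
$t_q-t_{q-1}+\cdots\pm t_0\geq 0$ for all $q$. At $z$, the sequence $(t_q)$ is
\[
(1,35,114,185,185,114,35,1)\ \mbox{ for } s=0,\qquad
(28,93,160,160,93,28)\ \mbox{ for } s=1.
\]
For $s=2$ it has the form $(0,t,t,0)$, with $t\geq 0$ by (b). For $s=3$ it is
$(g_3(z),g_3(z))$. In each case the alternating partial sums are nonnegative.

\begin{thebibliography}{99}

\bibitem{barnette}
D. Barnette, The minimum number of vertices of a simple polytope,
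Israel J. Math. 10 (1971), 121--125.

\bibitem{bbfk}
G. Barthel, J.-P. Brasselet, K.-H. Fieseler and L. Kaup, Combinatorial
intersection cohomology for fans, Tohoku Math. J. 54 (2002), 1--41.

\bibitem{bayer_survey}
M. M. Bayer, The $cd$-index: a survey, in Polytopes and Discrete Geometry,
Contemp. Math. 764, Amer. Math. Soc., 2021.

\bibitem{bayer_billera}
M. M. Bayer and L. J. Billera, Generalized Dehn-Sommerville relations for
polytopes, spheres and Eulerian partially ordered sets,
Invent. Math. 79 (1985), 143--157.

\bibitem{bayer_klapper}
M. M. Bayer and A. Klapper, A new index for polytopes,
Discrete Comput. Geom. 6 (1991), 33--47.

\bibitem{billera_ehrenborg}
L. J. Billera and R. Ehrenborg, Monotonicity of the $cd$-index for polytopes,
Math. Z. 233 (2000), 421--441.

\bibitem{billera_lee}
L. J. Billera and C. W. Lee, A proof of the sufficiency of McMullen's
conditions for $f$-vectors of simplicial convex polytopes,
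J. Combin. Theory Ser. A 31 (1981), 237--255.

\bibitem{braden}
T. Braden, Remarks on the combinatorial intersection cohomology of fans,
Pure Appl. Math. Q. 2 (2006), 1149--1186.

\bibitem{bressler_lunts}
P. Bressler and V. A. Lunts, Intersection cohomology on nonrational polytopes,
Compositio Math. 135 (2003), 245--278.

\bibitem{ehrenborg}
R. Ehrenborg, Lifting inequalities for polytopes,
Adv. Math. 193 (2005), 205--222.

\bibitem{ehrenborg_readdy}
R. Ehrenborg and M. Readdy, Coproducts and the $cd$-index,
J. Algebraic Combin. 8 (1998), 273--299.

\bibitem{kalai_rigidity}
G. Kalai, Rigidity and the lower bound theorem I,
Invent. Math. 88 (1987), 125--151.

\bibitem{kalai_basis}
G. Kalai, A new basis of polytopes,
J. Combin. Theory Ser. A 49 (1988), 191--209.

\bibitem{karu}
K. Karu, Hard Lefschetz theorem for nonrational polytopes,
Invent. Math. 157 (2004), 419--447.

\bibitem{mcmullen_walkup}
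P. McMullen and D. W. Walkup, A generalized lower-bound conjecture for
simplicial polytopes, Mathematika 18 (1971), 264--273.

\bibitem{meisinger}
G. Meisinger, Flag numbers and quotients of convex polytopes,
Dissertation, Universit\"at Passau, 1994.

\bibitem{stanley_g}
R. P. Stanley, The number of faces of a simplicial convex polytope,
Adv. Math. 35 (1980), 236--238.

\bibitem{stanley_toric}
R. P. Stanley, Generalized $h$-vectors, intersection cohomology of toric
varieties, and related results, in Commutative Algebra and Combinatorics,
Adv. Stud. Pure Math. 11, 1987, 187--213.

\bibitem{stanley_cd}
R. P. Stanley, Flag $f$-vectors and the $cd$-index,
Math. Z. 216 (1994), 483--499.

\bibitem{stenson}
C. Stenson, Relationships among flag $f$-vector inequalities for polytopes,
Discrete Comput. Geom. 31 (2004), 257--273.

\end{thebibliography}

\end{document}
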